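# Three-dimensional consistency implies Liouville integrability: the periodic Cauchy problem for the Adler–Bobenko–Suris equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the periodic Cauchy problem is Liouville integrable for every equation of the Adler–Bobenko–Suris list, including Q4, in every dimension $n\ge3$ and with periodic lattice parameters. The invariant structure is the Lagrangian two-form, and involutivity follows from 3D consistency without case analysis. For $n\ge6$ a power of the solution map is a translation on commutative algebraic groups. For Q4 these groups are isogenous to Prym varieties of double covers of an elliptic curve. In odd dimension the two-form has a kernel, and we show that for Q4 it cannot in general be replaced by a Poisson structure.

## 1. Setting and results

We work over $\mathbb C$. "General" means outside a proper Zariski closed set, and "very general" means outside a countable union of such sets.

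### 1.1 The equations

A quad-equation $Q(x,u,v,y;\alpha,\beta)=0$ relates the vertices of a square. The edges $xu$, $vy$ carry the label $\alpha$, and the edges $xv$, $uy$ carry $\beta$. The ABS list [1], with Q4 in the Jacobi form of [2], is:

| | $Q$ | $h(x,u;\alpha)$ |
|---|---|---|
| Q1$^\delta$ | $\alpha(x-v)(u-y)-\beta(x-u)(v-y)+\delta^2\alpha\beta(\alpha-\beta)$ | $((x-u)^2-\delta^2\alpha^2)/\alpha$ |
| Q2 | Q1$^0+\alpha\beta(\alpha-\beta)(x+u+v+y-\alpha^2+\alpha\beta-\beta^2)$ | $((x-u)^2-2\alpha^2(x+u)+\alpha^4)/\alpha$ |
| Q3$^\delta$ | $a(xu+vy)-b(xv+uy)-c(xy+uv)-\delta^2abc$ | $(x^2+u^2-2xu\cosh\alpha+\delta^2a^2)/a$ |
| Q4 | $a(xu+vy)-b(xv+uy)-c(xy+uv)+abc(1+\kappa^2xuvy)$ | $(x^2+u^2-2xu\,\mathrm{cn}\,\alpha\,\mathrm{dn}\,\alpha-a^2(1+\kappa^2x^2u^2))/a$ |
| H1 | $(x-y)(u-v)+\beta-\alpha$ | $1$ |
| H2 | $(x-y)(u-v)+(\beta-\alpha)(x+u+v+y+\alpha+\beta)$ | $x+u+\alpha$ |
| H3$^\delta$ | $\alpha(xu+vy)-\beta(xv+uy)+\delta(\alpha^2-\beta^2)$ | $xu+\delta\alpha$ |

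Here $a,b,c$ are the values at $\alpha,\beta,\alpha-\beta$ of $\sinh$ for Q3, and of $\mathrm{sn}$ with modulus $\kappa$ for Q4. The remaining equations A1$^\delta$ and A2 come from Q1$^\delta$ and Q3$^0$ by the substitution $(u,v)\mapsto(\sigma u,\sigma v)$, with $\sigma u=-u$ and $\sigma u=1/u$ respectively.

Labels lie on an irreducible algebraic curve $\Lambda$. Its coordinate is $\alpha$, or $e^\alpha$ for Q3 and A2. For Q4 it is an open subset of $E=\mathbb C/(4K\mathbb Z+2iK'\mathbb Z)$. We remove the poles of $h$, and also $\alpha=0$ for H3.

Each $Q$ is affine in each vertex, has the symmetries of the square, and has the following properties. The first two are in [1], and the third is read off from the table.

**(P1)** $Q$ is 3D consistent.

**(P2)** $QQ_{vy}-Q_vQ_y=k(\alpha,\beta)\,h(x,u;\alpha)$, with $k$ antisymmetric.

**(P3)** $Q(x,u,v,y;\alpha,\alpha)$ is a nonzero multiple of $(x-y)(u-v)$, and $k$ has a simple zero along $\alpha=\beta$.

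Explicitly, $k=-\alpha\beta(\alpha-\beta)$ for Q1 and Q2, and $k=-abc$ for Q3 and Q4. For H1, H2, H3 it is $\beta-\alpha$, $2(\beta-\alpha)$, $\alpha^2-\beta^2$. By (P2), $Q$ is irreducible when $k\ne0$.

### 1.2 The Cauchy problem

Fix $n\ge3$ and labels $\alpha_i$, $i\in\mathbb Z/n$. Throughout, **any two labels are either equal or satisfy $k\neq0,\infty$.** The phase space is $\mathbb C^n$, with coordinates $x_i$, $i\in\mathbb Z/n$. The edge $x_ix_{i+1}$ has label $\alpha_i$.

The *flip* $r_i$ exchanges $\alpha_{i-1}$ with $\alpha_i$ and replaces $x_i$ by the solution $x_i'$ of
$$Q(x_{i-1},x_i,x_i',x_{i+1};\alpha_{i-1},\alpha_i)=0 .$$
It is birational, and it is the identity if the two labels are equal. An *evolution map* is a composition of flips that restores the sequence of labels.

Consider solutions on $\mathbb Z^2$ with period $(T_1,T_2)\in\mathbb Z_{>0}^2$, and put $n=T_1+T_2$. They are determined by their values on a periodic zigzag $\zeta$ [3]. The *solution map* $S$ sends the data on $\zeta$ to the data on $\zeta+(1,-1)$. It is a composition of $n$ flips. For constant lattice parameters $\alpha,\beta$ it is an evolution map, and for periodic parameters a power of it is one.

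Put $h_i=h(x_i,x_{i+1};\alpha_i)$. The Lagrangian two-form of [1, §6] is the closed form
$$\omega=\sum_i\frac{dx_i\wedge dx_{i+1}}{h_i}.$$
For general $\lambda\in\Lambda$, the equation $Q(x_i,x_{i+1},v,y;\alpha_i,\lambda)=0$ defines a Möbius map $N_i\colon v\mapsto y$. This is the Lax representation of [7, 17]. The *monodromies* and *spectral invariants* are
$$M_i=N_{i+n-1}\circ\dots\circ N_i,\qquad I_\lambda=(\operatorname{tr}M_i)^2/\det M_i .$$
Let $\nu$ be the number of algebraically independent functions among the $I_\lambda$.

A map preserving a closed two-form of generic rank $2d$ is *Liouville integrable* if it has $d$ independent rational first integrals that have Hamiltonian vector fields and are in involution. This is the usual notion on the local symplectic quotient by the kernel of the form.

### 1.3 Previous results

The invariance of $\omega$ and of the $I_\lambda$ is known [1, 13]. The question is whether the $I_\lambda$ commute and whether there are enough of them.

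- In arbitrary dimension, involutivity or Liouville integrability was proved for families of reductions of the KdV, modified KdV and sine-Gordon lattices [9, 11, 12, 19].
- Kouloukas and Tran [14] treated the four-dimensional $(2,2)$ reductions of the ABS equations.
- Cross-ratio dynamics with a horizontal period is studied in [4], and finite-gap solutions of Q1 are constructed in [21].
- Arnold and Izosimov [5] proved Liouville integrability for all periods for the equation "cross-ratio $=-1$" with translational monodromy.

Arnold and Izosimov describe the relation between consistency and Liouville integrability as a longstanding problem. They pose it for the rest of the ABS list, singling out Q4. They also note that involutivity for the Lagrangian structure was unknown even for their equation.

### 1.4 New results

**Theorem A (Liouville integrability).** *Take any ABS equation and any $n\ge3$.*

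1. *There are explicit rational vector fields $X_\lambda$ with*
$$dI_\lambda=\omega(\cdot,X_\lambda),\qquad X_\mu I_\lambda=0,\qquad [X_\lambda,X_\mu]=0 .$$
*Flips preserve $\omega$, $I_\lambda$ and $X_\lambda$.*
2. *The rank of $\omega$ is $2d$, where $d=\lfloor n/2\rfloor$, except that $d=n/2-1$ for H1 and H3$^0$ with $n$ even.*
3. *We have $\nu=d$, except for Q1$^0$ (all $n$) and A1$^0$ ($n$ even). In those cases $\nu=d-1$, and one explicit Noether integral completes the set.*

*Hence every evolution map is Liouville integrable.*

**Theorem B (linearization).** *Assume $\nu\ge2$, which holds for every ABS equation when $n\ge6$. Then the general leaves of the foliation spanned by the $X_\lambda$ are the fibres of a rational map. Each is birational to a connected commutative algebraic group on which the $X_\lambda$ are invariant vector fields. Some power of any evolution map preserves all general leaves and acts on them by translations. In particular, evolution maps have zero algebraic entropy.*

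For Q4, put $E'=\mathbb C/(2K\mathbb Z+iK'\mathbb Z)$.

**Theorem C (Q4).** *Let $n\ge4$.*

1. *The equation $\rho+2+\rho^{-1}=I_\lambda$ defines a double cover $\Gamma'\to E'$. Every component of a general common level set of the $I_\lambda$ is a leaf. It is birational to an abelian variety of dimension $\lceil n/2\rceil$ isogenous to $\operatorname{Prym}(\Gamma'/E')$.*
2. *Suppose the parameters $\alpha,\beta$ are constant, and that $\alpha-\beta$ and $T_1\alpha+T_2\beta$ are not torsion points of $E'$. Then every rational first integral of $S$ is algebraic over the field generated by the $I_\lambda$.*

Liouville integrability with respect to a Poisson structure requires at least $n/2$ independent integrals. For odd $n\ge5$, part 2 leaves only $(n-1)/2$. So in that situation **no Poisson structure makes $S$ Liouville integrable with rational integrals**, and the presymplectic formulation of Theorem A is necessary.

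The proofs of Theorem A(1) and, given $\nu\ge2$, of Theorem B use only (P1)–(P3) and the symmetry of $Q$. We do not treat real forms.

## 2. Identities on one square

By (P2) and symmetry, on $Q=0$ we have
$$Q_vQ_y=-k\,h_{xu},\quad Q_xQ_u=-k\,h_{vy},\quad Q_uQ_y=k\,h_{xv},\quad Q_xQ_v=k\,h_{uy}.\tag{1}$$
Here $h_{xu}$ denotes $h$ evaluated on the edge $xu$ with its label. Call a solution *regular* if $Q_xQ_uQ_vQ_y\neq0$.

Put $\omega_{xu}=dx\wedge du/h_{xu}$. At a regular solution, substituting (1) gives an identity of bilinear forms on all of $\mathbb C^4$:
$$\omega_{xu}+\omega_{uy}-\omega_{xv}-\omega_{vy}=\frac{k}{Q_xQ_uQ_vQ_y}\,(Q_u\,du+Q_v\,dv)\wedge dQ.\tag{2}$$

Identify $\mathfrak{sl}_2$ with vector fields $f(w)\partial_w$, $\deg f\le2$. The bracket and the invariant form are
$$[f,g]=fg'-f'g,\qquad\langle f,g\rangle=f'g'-f''g-fg''.$$
For a spectral parameter $\lambda$, put $H_x^\lambda=h(x,\cdot\,;\lambda)\in\mathfrak{sl}_2$. For an edge $xu$ with label $\alpha$, let $N_{xu}^\lambda\colon v\mapsto y$ solve $Q(x,u,v,y;\alpha,\lambda)=0$. Property (P1) says that on a regular solution
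$$N^\lambda_{uy}N^\lambda_{xu}=N^\lambda_{vy}N^\lambda_{xv}.\tag{3}$$

**Lemma 1.** *If $x,u$ move with velocities $\dot x,\dot u$, then $N=N^\lambda_{xu}$ satisfies*
$$\dot NN^{-1}=\frac{\dot x\,H^\lambda_u-\dot u\,N_*H^\lambda_x}{h_{xu}}.$$

*Proof.* At fixed $v$ we have $\dot y=-(Q_x\dot x+Q_u\dot u)/Q_y$, and $N'(v)=-Q_v/Q_y$. By (1), $-Q_x/Q_y=h_{uy}/h_{xu}$ and $-Q_u/Q_y=-N'(v)\,h_{xv}/h_{xu}$. ∎

The next lemma is the key step.

**Lemma 2.** *Let $(x,u,v,y)$ be a regular solution. Let $g_x,g_u,g_v,g_y\in\mathfrak{sl}_2$ be carried into each other by the maps $N^\mu$ along the edges. Then the vector $Y$ with components $Y_p=\langle H_p^\mu,g_p\rangle$, $p\in\{x,u,v,y\}$, is tangent to $Q=0$.*

*Proof.* Differentiate (3), with spectral parameter $\mu$, along a vector $\eta$ tangent to $Q=0$, and pair with $g_y$. By Lemma 1 the result is
$$(\omega_{xu}+\omega_{uy})(\eta,Y)=(\omega_{xv}+\omega_{vy})(\eta,Y).$$
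By (2), this says $(Q_u\eta_u+Q_v\eta_v)\,dQ(Y)=0$. We can choose $\eta$ so that the first factor is nonzero. ∎

For $Q=Q(x,v,w,z;\lambda,\mu)$ define
$$R^{\lambda\mu}(v,w)=\frac{QQ_{xz}-Q_xQ_z}{k(\lambda,\mu)} .$$
This is a biquadratic polynomial in $v,w$ alone. The symmetries of the square and the antisymmetry of $k$ give $R^{\lambda\mu}(v,w)=R^{\lambda\mu}(w,v)=-R^{\mu\lambda}(v,w)$. It plays the role of a classical $r$-matrix.

**Lemma 3.** *Write $R=R^{\lambda\mu}$, $p=h(x,v;\lambda)$ and $q=h(x,w;\mu)$.*

(a) *If the edge $xv$ has label $\lambda$, then $\langle H_v^\mu,(N^\mu_{xv})_*g\rangle=\langle R(v,\cdot),g\rangle$ for all $g\in\mathfrak{sl}_2$.*

(b) $(p_xq-pq_x)+(Rp_v-R_vp)+(Rq_w-R_wq)=0$.

*Proof.* (a) On $Q=0$, the pull-back of $H_v^\mu$ under $w\mapsto z$ is $-h(v,z;\mu)\,Q_z/Q_w$. By (1) this equals $-Q_xQ_z/k=R(v,w)$.

(b) For fixed $z$, (P2) gives $Q^2\,d(Q_z/Q)=k\,\theta$, where $\theta=R\,dx-q\,dv+p\,dw$. Hence $\theta\wedge d\theta=0$, which is the stated identity. ∎

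## 3. The Hamiltonian structure

For $M\in\mathrm{PGL}_2$ let $I(M)=(\operatorname{tr}M)^2/\det M$. Define the gradient $g(M)\in\mathfrak{sl}_2$ by $\dot I=\langle\dot MM^{-1},g(M)\rangle$. It is equivariant under conjugation. For $M(w)=\rho w$ we have $I=\rho+2+\rho^{-1}$ and $g=(\rho-\rho^{-1})w$. So at a fixed point $v$ of $M$ with multiplier $\rho\ne1$,
$$g(v)=0,\qquad g'(v)=\rho-\rho^{-1}.\tag{4}$$

Put $g_i^\lambda=g(M_i)$, so that $(N_i)_*g^\lambda_i=g^\lambda_{i+1}$. Define
$$X_\lambda=\sum_i\langle H^\lambda_{x_i},g_i^\lambda\rangle\,\frac{\partial}{\partial x_i}.$$
Up to a factor, this is the three-point symmetry of [18], taken in the direction of a Bäcklund transformation.

**Proof of Theorem A(1).**

*Hamiltonian property.* By Lemma 1,
$$\dot I_\lambda=\sum_i\langle\dot N_iN_i^{-1},g^\lambda_{i+1}\rangle=\sum_i\frac{\dot x_i(X_\lambda)_{i+1}-\dot x_{i+1}(X_\lambda)_i}{h_i}=\omega(\dot x,X_\lambda).$$

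*Invariance.* A flip preserves $\omega$ by (2). By (3), the flip $r_i$ leaves $M_j$ unchanged for $j\ne i$, so it preserves $I_\lambda$. Lemma 2, applied to the flipped square, shows that it preserves $X_\lambda$.

*Involutivity.* Put $A_i(v)=\langle R^{\lambda\mu}(v,\cdot),g_i^\mu\rangle$, an element of $\mathfrak{sl}_2$. Let $N_i$ have spectral parameter $\lambda$, let $v$ be general, and let $y=N_i(v)$. By Lemmas 2 and 3(a), the vector
$$\big((X_\mu)_i,\ (X_\mu)_{i+1},\ A_i(v),\ A_{i+1}(y)\big)$$
is tangent to $Q(x_i,x_{i+1},v,y;\alpha_i,\lambda)=0$. With a dot denoting the derivative along $X_\mu$, this is the Lax equation
$$\dot N_iN_i^{-1}=A_{i+1}-(N_i)_*A_i .$$
Thus $M_i$ moves by conjugation. It follows that $X_\mu I_\lambda=0$ and $\dot g_i^\lambda=[g_i^\lambda,A_i]$.

*Commutativity.* Write $x=x_i$. By the last formula,
$$X_\mu\big((X_\lambda)_i\big)=\langle\partial_xH_x^\lambda,g_i^\lambda\rangle\langle H_x^\mu,g_i^\mu\rangle+\langle[A_i,H_x^\lambda],g_i^\lambda\rangle .$$
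This is the pairing of $g_i^\lambda(v)\otimes g_i^\mu(w)$ with $p_xq+(Rp_v-R_vp)$. In the same way, $X_\lambda\big((X_\mu)_i\big)$ is its pairing with $pq_x-(Rq_w-R_wq)$. The two agree by Lemma 3(b). ∎

**Proof of Theorem A(2).** A vector $\eta$ lies in $\ker\omega$ if and only if $\eta_{i+1}/h_i=\eta_{i-1}/h_{i-1}$ for all $i$. For odd $n$ the solutions form a line. For even $n$ they form a plane if $h_1h_3\cdots h_{n-1}=h_2h_4\cdots h_n$, and vanish otherwise. If this equality holds identically, $h_1$ is a function of $x_1$ times a function of $x_2$. That happens only for H1 and H3$^0$, where the equality does hold. ∎

## 4. Completeness: proof of Theorem A(3)

At most $d$ independent Hamiltonian functions can be in involution, so we need only lower bounds. Put $m=\lfloor n/2\rfloor$ and $\Pi=\prod h_i$.

If $Q(x_i,x_{i+1},v,y;\alpha_i,\lambda)=c_0vy+c_1v+c_2y+c_3$, then $N_i$ has the matrix
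$$L_i=\begin{pmatrix}-c_1&-c_3\\ c_0&c_2\end{pmatrix},\qquad\det L_i=k(\alpha_i,\lambda)\,h_i .$$
Hence
$$I_\lambda=\frac{t(x;\lambda)^2}{\Pi\,\prod_ik(\alpha_i,\lambda)},\qquad t=\operatorname{tr}(L_n\cdots L_1).\tag{5}$$
Write $t=\sum_lt_l(x)e_l(\lambda)$ with linearly independent functions $e_l$. Then $\nu$ is the number of independent functions among the $t_l/\sqrt\Pi$.

The substitution $x_i\mapsto\sigma^ix_i$ turns A1$^\delta$ and A2 into Q1$^\delta$ and Q3$^0$. For odd $n$ the boundary condition becomes $x_{i+n}=\sigma x_i$, and the monodromy is composed with $\sigma$. We call this the *twisted case*.

### 4.1 All equations except Q1$^0$, A1$^0$, H1, H3$^0$

We degenerate every second edge, using the singular solutions studied in [2, 6].

For Q1$^\delta$, Q2, Q3$^\delta$ ($\delta\ne0$), Q3$^0$ and Q4, let $F(\xi)$ be $\delta\xi$, $\xi^2$, $\delta\cosh\xi$, $e^\xi$ and $\operatorname{sn}\xi$ respectively. The roots of $h(F(\xi),\cdot\,;\alpha)$ are $F(\xi\pm\alpha)$. In these cases each vertex comes with a choice of $\xi$. Define:

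| | $\alpha$-successor of $x$ | $x^\pm$ | $\varphi^\pm_\alpha(x)$ |
|---|---|---|---|
| Q, $x=F(\xi)$ | $F(\xi+\alpha)$ | $F(\xi\pm\lambda)$ | $F(\xi\pm(\lambda-\alpha))$ |
| H2 | $-x-\alpha$ | $-x-\lambda$ | $x+\lambda-\alpha$ |
| H3$^\delta$ | $-\delta\alpha/x$ | $-\delta\lambda/x$ | $\alpha x/\lambda$ |

**Lemma 4.** *Let the edge $xu$ have label $\alpha$, and let $x,\lambda$ be general.*

(a) *If $u$ is the $\alpha$-successor of $x$, then $L$ has rank one, kernel $x^+$ and image $u^-$.*

(b) *If $u$ is general, then $N(x^-)=\varphi_\alpha^-(x)$ and $N^{-1}(u^+)=\varphi^+_\alpha(u)$.*

*Proof.* For H2 and H3 this is direct substitution. Consider the Q equations.

(a) Since $\det L=0$, the polynomial $Q$ is proportional to $(v-v_0)(y-y_0)$, where $v_0$ is the kernel and $y_0$ the image. By (P3), $v_0\to u$ and $y_0\to x$ as $\lambda\to\alpha$. By (1), $h(x,v_0;\lambda)=h(u,y_0;\lambda)=0$. The limits select the roots $v_0=F(\xi+\lambda)$ and $y_0=F(\xi+\alpha-\lambda)$.

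(b) The function $u\mapsto Q(x,u,x^-,\varphi^-_\alpha(x);\alpha,\lambda)$ is affine. It vanishes at $F(\xi+\alpha)$ by (a). It vanishes at $F(\xi-\alpha)$ by (a) applied to the function $\xi\mapsto F(-\xi)$. So it is zero. The second formula follows by symmetry. ∎

Let $\Sigma$ be the locus where $x_{2j}$ is the $\alpha_{2j-1}$-successor of $x_{2j-1}$ for $j=1,\dots,m$. The odd-numbered variables are free on $\Sigma$, and $\Pi$ vanishes there.

On $\Sigma$, the trace $t$ vanishes exactly when the image of some rank-one factor is carried to the kernel of the next. By Lemma 4 these conditions are
$$\varphi^-_{\alpha_{2j}}(x_{2j})=x_{2j+1}^+,\qquad j=1,\dots,m.\tag{6}$$
For odd $n$ the last one is replaced by $\varphi^-_{\alpha_{n-1}}(x_{n-1})=\varphi^+_{\alpha_n}(x_1)$, with $\sigma$ applied to the right side in the twisted case. The table shows that none of these conditions holds identically on $\Sigma\times\Lambda$. So $t\not\equiv0$ on $\Sigma$.

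For $j\le m-1$, condition (6) has a solution $\lambda=\lambda_j$, given in the three rows by
$$2\lambda_j=\alpha_{2j}+\xi_{2j}-\xi_{2j+1},\qquad2\lambda_j=\alpha_{2j}-x_{2j}-x_{2j+1},\qquad\lambda_j^2=-\alpha_{2j}x_{2j}x_{2j+1}/\delta .$$
These $m-1$ functions on $\Sigma$ are independent, because $\lambda_j$ involves the new variable $x_{2j+1}$. They are zeros of $t(x;\cdot)$, so they are locally constant wherever the projective class of $t(x;\cdot)$ is constant.

We can therefore number the $t_l$ so that $t_0\not\equiv0$ on $\Sigma$ and $t_1/t_0,\dots,t_{m-1}/t_0$ are independent on $\Sigma$. The nonzero function $\Pi/t_0^2$ vanishes on $\Sigma$. An irreducible relation between it and these ratios would restrict to a nontrivial relation among the ratios on $\Sigma$. So there is none, and $\nu\ge m$.

### 4.2 The remaining four equations

We assign weights to the variables. Rational functions whose leading forms are algebraically independent are themselves independent. In each case below the determinants do not depend on $x$, so $\nu$ is the number of independent coefficients of the trace. We expand the trace as a sum over closed walks on the two basis vectors.

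**Q1$^0$ and A1$^0$.** Put $z_i=x_{i+1}-x_i$. Use the coordinate $v-x_i$ on the line on which $N_i$ acts. Then $N_i$ has the matrix
$$\begin{pmatrix}1&-z_i\\-\alpha_i/(\lambda z_i)&1\end{pmatrix}.$$
The twist inserts a factor $\operatorname{diag}(-1,1)$.

For $1\le l\le m$, the coefficient of $\lambda^{-l}$ is a combination of monomials with $l$ distinct $z$'s in the numerator and $l$ others in the denominator. Exactly one walk produces
$$z_1z_3\cdots z_{2l-1}/(z_2z_4\cdots z_{2l}).\tag{7}$$

In the twisted case the $z_i$ are independent. Choose weights with
$$\operatorname{wt}z_1>\operatorname{wt}z_3>\dots>0>\dots>\operatorname{wt}z_4>\operatorname{wt}z_2 .$$
The leading monomials are then (7), so $\nu\ge m$.

In the untwisted case $\sum z_i=0$. Eliminate $z_3$, whose leading form becomes $-z_1$. For $l\ge2$ the term (7) is still the only one of top weight, so $\nu\ge m-1$.

In this case we add the function $J=\sum\alpha_i/z_i$. The equation Q1$^0$ implies
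$$\frac\alpha{u-x}+\frac\beta{y-u}=\frac\beta{v-x}+\frac\alpha{y-v},$$
so flips preserve $J$. We have $dJ=\omega(\cdot,\sum\partial_i)$, and the $I_\lambda$ are translation invariant. So $J$ is in involution with them. It is independent of them, because they are invariant under scaling and $J$ is not.

**H3$^0$.** Put $z_i=x_{i+1}/x_i$, so that $\prod z_i=1$. In the coordinates $v/x_i$ the matrix is
$$\begin{pmatrix}\lambda/z_i&-\alpha_i\\ \alpha_i&-\lambda z_i\end{pmatrix}.$$
Choose $\operatorname{wt}z_2>\dots>\operatorname{wt}z_{n-1}>\operatorname{wt}z_1>0$. Then $1/z_n$ is heavier than all of these.

Let $1\le l\le n-2$ and $l\equiv n\pmod 2$. The coefficient of $\lambda^l$ is a combination of products of $l$ factors $z_i^{\pm1}$ with distinct indices. The heaviest possible product is $z_2\cdots z_l/z_n$. It comes from exactly one walk, which changes basis vector at the steps $1,l+1,\dots,n-1$. These leading monomials are independent, so $\nu\ge\lfloor(n-1)/2\rfloor=d$.

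**H1.** Put $f_i=x_{i+1}-x_{i-1}$. In the coordinates $v-x_{i-1}$ the matrix is
$$\begin{pmatrix}0&\lambda-\alpha_i\\-1&f_i\end{pmatrix}.$$
Let $3\le l\le n$ and $l\equiv n\pmod2$. The coefficient of $\lambda^{(n-l)/2}$ is a combination of square-free monomials of degree at most $l$. It contains $f_1\cdots f_l$ with coefficient $\pm1$.

For odd $n$ the only relation is $\sum f_i=0$, and we eliminate $f_2$. For even $n$ the even and odd sums vanish separately, and we eliminate $f_3$ and $f_4$. Give the remaining variables positive weights that decrease with the index. In both cases $f_1\cdots f_l$ is the only term of top weight. The leading forms are independent, so $\nu\ge\lfloor(n-1)/2\rfloor=d$.

This proves Theorem A. ∎

**Remark.** For Q1$^0$ with $x_{i+n}=x_i+\Delta$, $\Delta\neq0$, Section 3 applies unchanged once the monodromy is composed with the translation by $-\Delta$. The trace coefficients are homogeneous of degree $0$ in the $z_i$, so (7) gives $\nu=\lfloor n/2\rfloor$. Thus the integrals of [5] do commute for the Lagrangian structure, and this holds for arbitrary periodic cross-ratios $\alpha_i/\beta_j$.

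## 5. Linearization: proof of Theorem B

Assume $\nu\ge2$, so that $n\ge4$. We build the group from Bäcklund transformations. That these act as translations in classical systems is a familiar principle; see [15].

**Step 1: the spectral curve is irreducible.** Let $\Gamma_x$ be the smooth complete model of the curve $\rho+2+\rho^{-1}=I_\lambda(x)$ over $\Lambda$. Let $\iota$ be its involution $\rho\mapsto\rho^{-1}$.

Suppose $\Gamma_x$ were reducible for general $x$. Then $\rho$ would be a rational function of $\lambda$ whose zeros and poles are poles of $I_\lambda(x)$. By (5), those lie in a fixed finite set and have bounded order. So $\rho=c(x)\rho_0(\lambda)$ with $\rho_0$ taken from a finite list. This gives $\nu\le1$, a contradiction.

**Step 2: Bäcklund transformations.** A general point $P=(\lambda,\rho)\in\Gamma_x$ determines the fixed point $v_i$ of $M_i$ with multiplier $\rho$. The resulting sequence $v=B_P(x)$ is periodic and satisfies
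$$Q(x_i,x_{i+1},v_i,v_{i+1};\alpha_i,\lambda)=0\quad\text{for all }i.\tag{8}$$
Let $Z$ be the closure of the set of these triples $(x,\lambda,v)$. By Step 1 it is irreducible, of dimension $n+1$.

Let $\tau_j$ be $r_{j+n-1}\circ\dots\circ r_{j+1}$ followed by the shift of indices $i\mapsto i+1$. It is birational and preserves the labels. Explicitly, $v=\tau_j(x)$ is given at $\lambda=\alpha_j$ by
$$v_{i+1}=x_i\ \text{ if }\alpha_i=\alpha_j,\qquad v_{i+1}=N_i(v_i)\ \text{ otherwise}.$$

*Claim: $(x,\alpha_j,\tau_jx)\in Z$ for general $x$.*

At $\lambda=\alpha_j$, each $L_i$ with $\alpha_i=\alpha_j$ has kernel $x_{i+1}$ and image $x_i$, by (P3). The other $L_i$ are invertible. If the label $\alpha_j$ occurs once, every monodromy matrix therefore has rank one and image $v_i$.

Suppose it occurs more than once, and let $i'<i$ be consecutive occurrences. If $i'=i-1$, then $v_i=x_{i-1}$. Otherwise $v_i=N_{i-1}\cdots N_{i'+1}(x_{i'})$, which depends on $x_i$ by Lemma 1. In both cases $v_i\ne x_{i+1}$. So again every monodromy matrix has rank one and image $v_i$.

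As $\lambda\to\alpha_j$, the eigenline of an eigenvalue of largest modulus tends to this image. This remains true if the limit matrix is nilpotent. The claim follows.

The closure of the image of $Z$ under $(x,\lambda,v)\mapsto(\lambda,v)$ is irreducible, dominates $\Lambda$, and contains $\{\alpha_j\}\times\mathbb C^n$. So this projection is dominant. Hence $Z$ is symmetric under $x\leftrightarrow v$, and by (1) the squares (8) are regular at a general point of $Z$.

The multiplier of $v$ over $x$ is $\prod(-Q_v/Q_y)$, and that of $x$ over $v$ is $\prod(-Q_x/Q_u)$. By (1) their product is $1$. By (3), $I_\mu(v)=I_\mu(x)$ for all $\mu$. Thus $B_P$ is a birational self-map of a general common level set of the $I_\mu$, with inverse $B_{\iota P}$. By Lemma 2 it preserves every $X_\mu$.

**Step 3: the derivative in $P$.** We show that, for fixed $x$,
$$\partial_\lambda B_P(x)=\gamma(P)\,X_\lambda(B_Px),\qquad\gamma(P)\neq0 .\tag{9}$$
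By (P3), in a local coordinate on $\Lambda$ we have $R^{\lambda\mu}=U^{\lambda\mu}/(\lambda-\mu)$. Here $U$ is regular and $U^{\lambda\lambda}=c(\lambda)(v-w)^2$ with $c\ne0$. Since $U$ is symmetric in $\lambda,\mu$,
$$U^{\lambda\mu}=\big(c+\tfrac12c'\,(\mu-\lambda)\big)(v-w)^2+O\big((\mu-\lambda)^2\big).$$
By Lemma 3(a), $X_\mu(v)_i=\langle R^{\lambda\mu}(v_i,\cdot),g_i^\mu\rangle$, where $g_i^\mu$ is computed at $x$. We also have $\langle(v_i-\cdot)^2,g\rangle=-2g(v_i)$ and $g_i^\lambda(v_i)=0$. Letting $\mu\to\lambda$ gives
$$X_\lambda(v)_i=2c\,\partial_\mu g_i^\mu(v_i)\big|_{\mu=\lambda}=-2c\,(\rho-\rho^{-1})\,\partial_\lambda v_i .$$
The last equality comes from differentiating $g_i^\lambda(v_i(\lambda))=0$ and using (4). This proves (9).

**Step 4: the leaves are algebraic.** Let $s$ be the generic rank of the span of the $X_\lambda$. Fix a general $x_0$, with spectral curve $\Gamma$. Fix general points $P_1^0,\dots,P_s^0\in\Gamma$, lying over $\lambda_1,\dots,\lambda_s$. For $\mathbf P\in\Gamma^s$ put
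$$\Theta_{\mathbf P}=B_{P_1}B_{P_1^0}^{-1}\cdots B_{P_s}B_{P_s^0}^{-1}.$$
By (9) and the invariance of the $X_\mu$, the map $\mathbf P\mapsto\Theta_{\mathbf P}(x_0)$ is tangent to the foliation. At $\mathbf P^0$ it takes the value $x_0$, and its partial derivatives are nonzero multiples of the independent vectors $X_{\lambda_l}(x_0)$.

The Zariski closure $\mathcal F$ of its image is thus irreducible of dimension $s$, and it contains the germ of the leaf through $x_0$. So general leaves are algebraic. A foliation with this property is given by a rational map $\Phi$ whose general fibres are the closures of leaves (the Chow variety argument; see [16]).

**Step 5: the group law.** The fields $X_{\lambda_1},\dots,X_{\lambda_s}$ form a commuting frame on $\mathcal F$. Every other $X_\mu$ commutes with them, so on $\mathcal F$ it is a constant combination of them.

The $\Theta_{\mathbf P}$ are birational self-maps of $\mathcal F$ preserving the frame. Such a map is determined by its value at $x_0$, provided it is regular there and that value is general. Hence
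$$\Theta_{\mathbf P}(x_0)*x:=\Theta_{\mathbf P}(x)$$
defines a rational map $*\colon\mathcal F\times\mathcal F\dashrightarrow\mathcal F$, and $(a,x)\mapsto(a,a*x)$ is birational. In flat coordinates for the frame centred at $x_0$, the operation $*$ is addition. So it is commutative and associative.

Weil's theorem [20] says that an associative rational law, for which $(a,x)\mapsto(a,a*x)$ and $(a,x)\mapsto(a*x,x)$ are birational, is birationally the law of a connected algebraic group. So $\mathcal F$ is birational to a commutative group $G$. The frame is invariant under general translations, hence under all of them. Any birational self-map of $G$ preserving the frame is locally a translation, hence a translation.

**Step 6: evolution maps.** By (9) and Step 1, $\Phi(B_Px)$ does not depend on $P$. So $\Phi(v)=\Phi'(x)$ on $Z$ for some rational map $\Phi'$. By the claim in Step 2, $\Phi\circ\tau_j=\Phi'$ for every $j$. Hence each $\tau_j\tau_l^{-1}$ preserves $\Phi$.

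The flips are involutions, non-adjacent flips commute, and the braid relation for adjacent flips is 3D consistency. Together with the shift, they give an action of the extended affine symmetric group $S_n\ltimes\mathbb Z^n$ on labelled data. The $\tau_j$ are the standard generators of $\mathbb Z^n$. So a power of any evolution map is a product of maps $\tau_j\tau_l^{-1}$. It preserves the leaves and the frame, and by Step 5 it acts by translations.

Translations of $G$ form an algebraic family, so they have bounded degree. For a map preserving a fibration, the first dynamical degree is the maximum of that of the base map and the relative one [10]. Both equal $1$ here, so the algebraic entropy is zero. ∎

For constant parameters, $\tau_j$ is the lattice shift by $(-1,0)$ if the edge $j$ is horizontal, and by $(0,-1)$ if it is vertical. Call these maps $\tau_\alpha$ and $\tau_\beta$. Then $S=\tau_\alpha^{-1}\tau_\beta$ itself preserves the leaves.

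## 6. Q4: proof of Theorem C

Here $\nu=m\ge2$, so Theorem B applies. Put $m'=n-m=\lceil n/2\rceil$.

### 6.1 The spectral curve

We use $\operatorname{sn}(\lambda+2K)=-\operatorname{sn}\lambda$ and $\operatorname{sn}(\lambda+iK')=1/(\kappa\operatorname{sn}\lambda)$. Substitution into $Q$ shows that these two shifts of $\lambda$ conjugate each $L_i$ by $v\mapsto-v$ and by $v\mapsto1/(\kappa v)$ respectively, up to scalars independent of $x$. So $I_\lambda$ and the ratios $t(x;\lambda)/t(x';\lambda)$ are functions on $E'$. The curve $\Gamma$ is the pull-back of $\Gamma'$ under $E\to E'$. Let $\pi\colon\Gamma\to\Gamma'$ be the projection.

By our assumption on the labels, every point of $E'$ has a representative at which all the $L_i$ are holomorphic.

At $\lambda=0$ we have $Q=\operatorname{sn}\alpha\,(x-v)(u-y)$. So $L_i(0)$ has kernel $x_i$ and image $x_{i+1}$, and $L_{i+1}(0)L_i(0)=0$. Expand each factor as $L_i(0)+O(\lambda)$. A nonzero term of the trace contains at most $m$ factors $L_i(0)$. Hence $t=O(\lambda^{m'})$, and (5) gives
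$$\operatorname{div}I=2D_x+(n-2m)[0]-\sum_i[\alpha_i]\quad\text{on }E',\tag{10}$$
where $D_x$ is effective of degree $m$.

The ratio $t(x;\cdot)/t(x';\cdot)$ has poles bounded by $D_{x'}$. By Riemann–Roch, the functions $t(x;\cdot)$ span a space of dimension at most $m$. Since $\nu=m$, the dimension is $m$, and the functions $\pm t(x;\cdot)/\sqrt\Pi$ are Zariski dense in that space.

Consequently $D_x$ is a general member of a complete linear system of degree $m\ge2$. It is therefore reduced and avoids $0$ and the $\alpha_i$. The constant factor of $I$ is also general, so $I-4$ has $n$ simple zeros.

Since $(\rho-\rho^{-1})^2=I(I-4)$, the cover $\Gamma'\to E'$ is branched at these $n$ points, and also at $0$ when $n$ is odd. That makes $2m'$ branch points. So $\Gamma'$ has genus $m'+1$, and
$$\mathcal A=\operatorname{Prym}(\Gamma'/E')=(1-\iota)\operatorname{Jac}\Gamma'$$
has dimension $m'$.

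### 6.2 Proof of part 1

Let $w_x\colon\Gamma\to\mathbb P^1$ send a point to the corresponding fixed point of $M_1$. Put $\mathcal E_x=w_x^*\mathcal O(-1)\subset\mathcal O^2$ and
$$\Psi(x)=\mathcal E_x\otimes\iota^*\mathcal E_x^{-1}\in\operatorname{Jac}\Gamma .$$
This is a rational map on the level set.

Let $v=B_Px$, where $P$ is general and lies over $\lambda$, and put $p=\pi(P)$. Write $\mu$ for the running spectral parameter. By (3), $w_v=N^\mu_{x_1v_1}(w_x)$.

The matrix of $N^\mu_{x_1v_1}$ defines a nowhere vanishing map $\mathcal O^2\to\mathcal O^2\otimes\mathcal M$, for a line bundle $\mathcal M$ pulled back from $E$. As a function of $\mu$, its determinant vanishes only over the points $0$ and $\lambda$ of $E'$, and there simply. The zeros of the induced map $\mathcal E_x\to\mathcal E_v\otimes\mathcal M$ are bounded by those of the determinant.

At $\mu=\lambda$ the kernel of the matrix is $v_1=w_x(P)$, by (P3), and this differs from $w_x(\iota P)$. So the zero divisor of the induced map is $\pi^*p$ plus a bounded effective divisor over $0$. The latter has finitely many possible values, so it is constant for general $(x,P)\in\mathcal F\times\Gamma$. Since $\iota^*\mathcal M=\mathcal M$, we obtain
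$$\Psi(B_Px)=\Psi(x)+\pi^*(p-\iota p)+\text{const}.$$
The map $B_{P'}^{-1}B_P$ preserves $\mathcal F$, and therefore
$$\Psi(B_{P'}^{-1}B_Px)=\Psi(x)+\pi^*(1-\iota)(p-p').\tag{11}$$

These translations generate $\pi^*\mathcal A$, which has dimension $m'$. On the other hand, $\mathcal F$ lies in a level set, which has dimension $n-\nu=m'$. So $\mathcal F$ is a component of the level set, and $\Psi$ maps it dominantly to a translate of $\pi^*\mathcal A$.

A rational map from a connected algebraic group to an abelian variety is a homomorphism followed by a translation. Thus $\Psi$ gives an isogeny $G\to\pi^*\mathcal A$, and $G$ is an abelian variety isogenous to $\mathcal A$. ∎

### 6.3 Proof of part 2

Since $t\ne0$ at $\lambda=\alpha,\beta$, Step 2 shows that $\tau_\alpha$ and $\tau_\beta$ are the limits of $B_P$ at the points over $\alpha$ and $\beta$ where $\rho=0$. Let $p_\alpha,p_\beta\in\Gamma'$ be the images of these points. By (11), the translation $S$ corresponds under the isogeny to
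$$a=(1-\iota)(p_\beta-p_\alpha)\in\mathcal A .$$

It suffices to show that $\mathbb Za$ is Zariski dense in $\mathcal A$ for very general spectral data. A rational first integral is then constant on very general leaves. So its differential lies in the span of the $dI_\lambda$, and it is algebraic over them.

**A degeneration.** Fix a function $I_0$ with divisor (10), with $D_x$ very general. Consider the family $I=I_0/\varepsilon$, that is, the curves
$$Y^2=I_0(I_0-4\varepsilon).$$
It is enough to prove density over the field $\mathbb C((\varepsilon))$, since density then holds for all but countably many $\varepsilon$.

At $\varepsilon=0$ the curve becomes a nodal curve $C_0$. It consists of two copies $Y=\pm I_0$ of $E'$, glued at the $m'$ distinct zeros $q_1,\dots,q_{m'}$ of $I_0$. The points $p_\alpha,p_\beta$ specialize to the smooth points $\alpha,\beta$ of the same copy.

The involution $\iota$ exchanges the copies and fixes the nodes. So $\mathcal A_0=(1-\iota)\operatorname{Pic}^0C_0$ is an extension of $E'$ by the torus $(\mathbb C^*)^{m'}/\mathbb C^*$ of gluing data. The characters of this torus are the integer vectors $(n_j)$ with $\sum n_j=0$. The push-out along such a character has extension class $\pm2\sum n_jq_j\in E'$.

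**These classes are nonzero for $(n_j)\ne0$.** The points of $D_x$ are very general subject only to having a fixed sum. So $\sum n_jq_j$ can be torsion only if the $n_j$ take a common value $n_*$ on $D_x$. For even $n$, the condition $\sum n_j=0$ then gives $n_*=0$. For odd $n$ the remaining node is $0$, and (10) gives
$$2\sum n_jq_j=n_*(T_1\alpha+T_2\beta).$$
By hypothesis this again forces $n_*=0$, and so $(n_j)=0$.

It follows that $\mathcal A_0$ has no nontrivial character. Indeed, the restriction of a character to the torus has trivial push-out, so it is trivial. The character then factors through $E'$ and is itself trivial.

**Density in the special fibre.** The specialization $a_0$ of $a$ projects to $\pm(\alpha-\beta)\in E'$, which is not torsion. So the closure $H_0$ of $\mathbb Za_0$ surjects onto $E'$, and $\mathcal A_0/H_0$ is a torus. As $\mathcal A_0$ has no characters, $H_0=\mathcal A_0$.

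**Density in the generic fibre.** Suppose $\mathbb Za$ is not dense in $\mathcal A$. By Poincaré reducibility there is an endomorphism $\psi$ of $\operatorname{Jac}\Gamma'$ with $\psi(a)=0$ and $\psi\circ(1-\iota)\ne0$.

The Jacobian has semistable reduction. The identity component of the special fibre of its Néron model is $\operatorname{Pic}^0C_0$, and endomorphisms act faithfully on it [8, Chapters 7 and 9]. So $\psi$ is nonzero on $\mathcal A_0$ and kills $a_0$. This contradicts $H_0=\mathcal A_0$. ∎
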